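# Cores of s-cobordisms by handle slides

Claude

*Autonomous unpublished manuscript*

**Abstract.** A theorem of Quinn says that a compact s-cobordism of 4-manifolds, smooth or topological, is a product outside a smooth "core" that thickens a prescribed 1-complex $Y$. We give a short proof using handle slides, without Whitney disks or the theory of dual decompositions. One clause, that the product part has the fundamental group of the manifold, is obtained only when the exterior of $Y$ is simple homotopy equivalent to a relative 2-complex. Enlarging $Y$ always achieves this. We show that the original argument for the clause fails in general, and leave the remaining case open.

## 1. Introduction

The s-cobordism theorem is false for smooth 4-manifolds [4], and for topological ones it is known only for restricted fundamental groups [6]. The difficulty can nevertheless be localized. Curtis–Freedman–Hsiang–Stong [3] and Matveyev [10] confined it, in the smooth simply connected case, to a contractible piece; see also [9, 11]. Quinn [13, Theorem 2.2] extended this to arbitrary groups and to both categories, replacing the contractible piece by a thickened 1-complex $Y$.

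Quinn constructs framed Whitney and accessory disks, and then replaces them by embedded disks using the chain-level realization and deformation theorems of [14]. Section 2 does without all of this. We order the intersection points on each sphere by their group elements, and kill the resulting loops with 2-handles taken from cancelling pairs. Section 3 corrects the fundamental group of the complement by further slides.

**The result falls short of the statement in [13] in one respect.** That statement says, for every $Y$, that the product part $U$ is homotopy equivalent to $M_0-Y$. For every $Y$ we prove all the other conclusions, and that $U\subset M_0-Y$ is a $\mathbb Z[\pi_1]$-homology equivalence. Injectivity on $\pi_1$ is proved under a hypothesis on $Y$. Section 4 shows that this hypothesis is necessary if $U$ is to be a 2-handlebody, and that the step used in [13] to obtain injectivity is false in general.

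Most of the tools are borrowed. Finger moves are due to Casson [2]. The use of cancelling pairs and ordered arcs follows the simply connected proofs as presented by Kirby [9]. The double slide comes from Stong [15] and [3, 9], and is the basic move of [14]. The matching of 1-skeleta in 3.3 is classical, and also appears in [14]. What we add is a direct arrangement of these tools that works for any group, the proof of the smoothing lemma 2.6, and the example 4.2.

## 2. Construction of cores

The theorem is stated in 2.2. Its first two parts are deduced in 2.3 from data supplied in 2.4–2.6.

Throughout, $V$ is connected, $\pi=\pi_1V$ and $\Lambda=\mathbb Z[\pi]$. An embedded 1-complex $Y\subset M_0$ is finite, connected, interior and tame, so it is the spine of a 1-handlebody $\nu Y$. Its *exterior* is $T=M_0-\operatorname{int}\nu Y$.

### 2.1 Definitions

As in [13], a *core* $(W,N_0,N_1)$ is a smooth 5-dimensional regular neighborhood $W$ of a graph, whose boundary is divided along a 3-manifold into $N_0$ and $N_1$. Each $N_i$ must be a handlebody with handles of index $\le2$ whose spine 2-deforms to a graph. A *2-deformation* is a sequence of expansions and collapses of dimension $\le 2$, and of homotopies of the attaching map of a 2-cell in the rest of the complex.

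We say $Y$ has *2-dimensional exterior* if $T$ is simple homotopy equivalent, rel $\partial M_0$, to a space obtained from $\partial M_0$ by attaching finitely many cells of dimension $\le2$.

### 2.2 Theorem

*Let $V$ be a compact smooth or topological s-cobordism between 4-manifolds $M_0$ and $M_1$, with a product structure over $\partial M_0$. Let $Y\subset M_0$ be an embedded 1-complex with $\pi_1Y\to\pi$ onto. Then $M_0=U\cup N_0$, with $Y\subset N_0$, so that:*

1. *there is a core $(W,N_0,N_1)$ and an isomorphism $U\times I\cup_{\partial N_0\times I}W\cong V$ extending the decomposition of $M_0$ and the product structure over $\partial M_0$;*
2. *$Y\subset N_0$ is a homotopy equivalence, and $U\subset M_0-Y$ is onto on $\pi_1$ and an isomorphism on homology with $\Lambda$ coefficients;*
3. *if $Y$ has 2-dimensional exterior, $U\subset M_0-Y$ is a homotopy equivalence.*

*Every such $Y$ is contained in a 1-complex with 2-dimensional exterior.*

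### 2.3 Enclosures, and the proof of (1) and (2)

In 2.4 we obtain a 4-manifold $M$ with the following properties.

- **(a)** $V$ is $M\times I$ with 3-handles attached to the top along disjoint framed spheres $A_1,\dots,A_n$, and to the bottom along disjoint framed spheres $B_1,\dots,B_n$. The product $\partial M\times I$ is the given one. The spheres miss $\nu Y$, which we regard as a subset of $M$.
- **(b)** The families $A=\bigcup A_i$ and $B=\bigcup B_j$ are transverse. For suitable basing paths their intersection numbers in $\Lambda$ are $\lambda(A_i,B_j)=\delta_{ij}$.
- **(c)** $\pi_1(M-A-B)\to\pi$ is an isomorphism.

Let $P\subset M$ be the union of $\nu Y$, the plumbed neighborhoods $A_i\times D^2$ and $B_j\times D^2$, and 1-handles joining these to $\nu Y$ along the basing paths. Put $G=\pi_1Y$, and represent its elements by loops in $\partial\nu Y\cap\partial P$. Choose a function $s:\pi\to G$ that splits $G\to\pi$ and has $s(1)=1$.

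Each $p\in A_i\cap B_j$ has a group element $g_p\in\pi$. On $A_i$, join the base point to the intersection points by arcs that are otherwise disjoint. Any cyclic order of these arcs at the base point can be realized, and we choose one in which **points with the same pair $(j,g_p)$ are consecutive**. Do the same on $B_j$, using the pairs $(i,g_p)$.

Let $x_p$ be the loop that runs out to $p$ along the arc in $A_i$ and returns along the arc in $B_j$, pushed normally into $\partial P$. It represents $g_p$ in $\pi$.

Suppose 1-handles are attached to $P$ inside $M$, and let $L$ be the resulting boundary. Let $X$ consist of the $x_p$ and one based loop running once over each new 1-handle. An *enclosure* $N\subset \operatorname{int}M$ is obtained by attaching, further, one 2-handle for each $x\in X$, along a circle freely homotopic in $L$ to
$$x\,w_x^{-1},\qquad\text{where } w_x\in G\ \text{ and }\ w_{x_p}=s(g_p).$$
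There is no condition on framings. Enclosures are found in 2.5. We now show that any enclosure gives (1) and (2).

Let $U=M-\operatorname{int}N$, and let $W$ be $N\times I$ with all the 3-handles attached. Then $V=U\times I\cup W$. The ends $N_0$ and $N_1$ of $W$ are obtained from $N$ by surgery on $B$ and on $A$ respectively. All these manifolds are smooth, even if $V$ is not: $P$ is a smooth plumbing, and attaching maps in a 3-manifold can be smoothed.

*The total space.* Let $\Gamma$ be the graph made of $Y$, the basing paths and the arcs on the spheres. Then $P$ is a neighborhood of $\Gamma$ with one 2-handle for each sphere. Each sphere runs once over its own 2-handle and over no other. So in $P\times I$ these 2-handles are cancelled by the 3-handles.

It follows that $W$ is a 5-dimensional 1-handlebody, with group $G*F(X)$, together with 2-handles attached along the classes $xw_x^{-1}$. Homotopic links in a 4-manifold are isotopic. We may therefore move the attaching circles so that the one for $x$ crosses the 1-handle of $x$ once and the other 1-handles of $X$ not at all. These pairs cancel, leaving $W\cong\nu Y\times I$.

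*The ends.* Surgery on $B$ changes $P$ as follows. Each $B_j\times D^2$ becomes $D^3\times S^1$, contributing a generator $y_j$, the based meridian of $B_j$. Each $A_i\times D^2$ becomes $A_i^\circ\times D^2$, where $A_i^\circ$ has a hole at every intersection point.

The piece $A_i^\circ\times D^2$ consists of a 0-handle at the base point, a 1-handle along each arc, and one 2-handle. Thus the surgered $P$ is a 1-handlebody whose group is freely generated by $G$, the $x_p$ and the $y_j$, with 2-handles attached along
$$a_i=\prod_{p\in A_i\cap B}x_p\,y_{j(p)}^{\epsilon_p}\,x_p^{-1}.$$
Here $p\in B_{j(p)}$, $\epsilon_p$ is the sign of $p$, and the factors occur in the chosen cyclic order. (The part of $x_p$ that follows $B_j$ lies in $D^3\times S^1$, so the way it was pushed off does not affect this formula.)

Adding the remaining handles of $N$ shows that $N_0$ has handles of index $\le2$. In its spine, use the cells $xw_x^{-1}$ to replace each $x$ by $w_x$ in the $a_i$, and then collapse those cells. By the choice of order, $a_i$ becomes a product of blocks
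$$s(g)\,y_j^{m}\,s(g)^{-1},$$
where $m$ is, up to sign, the coefficient of $g$ in $\lambda(A_i,B_j)$. By (b) this product is $y_i^{\pm1}$. These cells collapse too, leaving $Y$.

So the spine of $N_0$ 2-deforms to $Y$, rel $Y$. Exchanging $A$ and $B$, and inverting the $x_p$, gives the same for $N_1$. This proves (1) and the first half of (2).

*The complement.* Shrink $\nu Y$ into the interior of $N_0$. Excision and duality give
$$H_k(T,U;\Lambda)\cong H_k(N_0-\operatorname{int}\nu Y,\partial N_0;\Lambda)\cong H^{4-k}(N_0,\nu Y;\Lambda)=0.$$
In particular the induced $\pi$-cover of $U$ is connected, so $\pi_1U\to\pi$ is onto. This proves (2).

The middle pair is already acyclic over $\mathbb Z[G]$, and $\mathrm{Wh}(G)=0$ because $G$ is free. So $U\subset T$ is a *simple* $\Lambda$-homology equivalence, a fact used in 3.3.

### 2.4 The middle level

Statements (a) and (b) are the usual normal form of an s-cobordism. Handles of index other than 2 and 3 are traded away, and the vanishing of torsion is used to make the boundary matrix the identity [6, §7.1]. General position keeps the handles off $\nu Y$. For topological $V$, the necessary handle decompositions, normal bundles and transversality are in [6, Chapter 9].

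For (c), let $K$ be the kernel of $\pi_1(M-A-B)\to\pi$. The space $M-B$ is the complement of some circles in $M_0$, so its group is $\pi$. Hence $K$ is generated by conjugates of meridians of $A$. Likewise it is generated by conjugates of meridians of $B$.

In the exact sequence
$$H_2(M;\Lambda)\to H_2(M,M-A-B;\Lambda)=\Lambda^{2n}\to K/[K,K]\to0$$
the first map is given by intersection with the spheres, and is onto by (b). So $K$ is perfect. It is therefore normally generated by commutators $[a,b]$, where $a$ and $b$ are conjugates of meridians of $A$ and $B$ respectively. Finitely many suffice, since $K$ is the normal closure of a finite set.

A finger move of $A$ through $B$ along an arc changes the group of the complement by making the meridians at the two ends of the arc commute [2, Lecture I]. It is an isotopy of $A$, so it preserves (a) and (b). Finitely many such moves kill $K$.

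### 2.5 Finding an enclosure

Let $C=M-\operatorname{int}P$. By (c) and general position, $\pi_1C=\pi$. If $V$ is smooth, put $E=\emptyset$. Otherwise let $E\subset C$ be given by Lemma 2.6.

Choose a handle decomposition of $C-\operatorname{int}E$ on $\partial P$ with no 0-handles. Attach *all* of its 1-handles to $P$, and let $L$ and $X$ be as in 2.3. For $x\in X$ let $w_x$ be $s$ of the image of $x$ in $\pi$.

Then $xw_x^{-1}$ lies in the kernel of $\pi_1L\to\pi$, so it is a product of conjugates of attaching circles of 2-handles and their inverses. Introduce a cancelling $(2,3)$ pair, and slide the new 2-handle over the old ones as this product dictates. Its attaching circle then represents $xw_x^{-1}$. Doing this for every $x$ gives an enclosure.

### 2.6 Lemma

*A compact connected topological 4-manifold $C$ contains in its interior a compact 4-manifold $E$, homotopy equivalent to a connected graph, such that $C-\operatorname{int}E$ is smoothable and $\pi_1(C-\operatorname{int}E)\to\pi_1C$ is an isomorphism.*

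*Proof.* We use three standard results.

- $C\#Z$ is smoothable for some sum $Z$ of copies of $S^2\times S^2$ and at most one $E_8$-manifold [6, §8.6].
- In a smooth simply connected 4-manifold with even unimodular form, a basis of $H_2$ is represented by a smooth ball with disjoint Casson handles attached. The construction makes the complement of the ball and the first $k$ stages simply connected, for every $k$ [2, Lecture I], [5, §3].
- A Casson handle is homeomorphic, rel its attaching region, to an open 2-handle. Every homology 3-sphere bounds a compact contractible 4-manifold, and such a manifold bounded by $S^3$ is a ball [5].

Apply the second result to the open punctured summand $Z^\circ\subset C\#Z$, obtaining a ball $b$ and Casson handles. Each Casson handle contains a topological 2-handle. By compactness these lie in the first $k$ stages for some $k$.

Let $E'$ be the union of $b$ and the first $k$ stages. Let $D$ be the union of $b$ and the topological 2-handles, pushed into the interior of $E'$. A finite Casson tower is homotopy equivalent to a graph. The space $E'/D$ is equivalent to a wedge of such towers, each with a contractible subset collapsed, so it too is equivalent to a graph.

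The manifold $D$ is simply connected and carries $H_2(Z)$, so $\partial D$ is a homology sphere. Replace $D$ by a contractible manifold $\Delta$ with the same boundary. By van Kampen and Mayer–Vietoris, the closure of $Z^\circ$ becomes contractible, hence a ball. So $C\#Z$ becomes $C$, and $E'$ becomes a submanifold $E\simeq E/\Delta=E'/D$.

Finally, $C-\operatorname{int}E=(C\#Z)-\operatorname{int}E'$ is smooth. Its group is $\pi_1C$ because $Z^\circ-E'$ is simply connected. ∎

## 3. The group of the complement

To prove (3) we present $\pi_1U$ by reading the handles from the top. Lemma 3.2 lets us alter the relators by arbitrary commutators, and Lemma 3.3 shows that this is enough.

### 3.1 Dual relators

Keep the handle decomposition of 2.5. Call a 2-handle *inner* if it belongs to $N$, and *outer* otherwise. Let $L^*$ be the level above all the 2-handles, and let $H$ be the part of $M$ beyond $L^*$.

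Thus $H$ consists of a collar of $\partial M$, the 3- and 4-handles, and $E$. It is connected, and up to homotopy it is $\partial M$ with cells of dimension $\le1$ attached. The manifold $U$ is obtained from $H$ by attaching the duals of the outer handles. Put
$$\Phi=\pi_1H,\qquad R=\ker(\Phi\to\pi).$$

Let $Q$ be the complement in $L$ of the attaching regions of the 2-handles. It is also the complement in $L^*$ of their belt regions. The maps from $\pi_1Q$ to $\pi_1L$ and to $\Phi$ are onto. (For $\Phi$, note that $\pi_1\partial E\to\pi_1E$ is onto by duality, since $E$ is equivalent to a graph.)

Join each 2-handle $h$ to a base point by a path in $Q$. Its attaching circle gives $r(h)\in\pi_1L$, and its belt circle gives $r^*(h)\in\Phi$. Since $\pi_1C=\pi$, all the $r^*(h)$ together normally generate $R$, while
$$\pi_1U=\Phi/\langle\!\langle r^*(k):k\text{ outer}\rangle\!\rangle .$$

There are two elementary moves. Neither changes $L$ or $H$.

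**Change of path.** Changing the path to $h$ conjugates $r^*(h)$ by any desired element of $\Phi$. Belt circles are meridians of attaching circles, so they are trivial in $\pi_1L$. Hence every $u\in R$ is represented by a loop in $Q$ that is trivial in $\pi_1L$. So we can conjugate $r^*(h)$ by any $u\in R$ *without changing $r(h)$*.

**Slide.** Sliding $h$ over $k$, along an arc parallel to their paths and with either sign $\epsilon$, has the effect
$$r(h)\mapsto r(h)\,r(k)^{\epsilon},\qquad r^*(k)\mapsto r^*(k)\,r^*(h)^{-\epsilon},$$
and changes no other $r$ or $r^*$. Indeed, in a level above $k$ and below $h$, the slide is a crossing change between the attaching circle of $h$ and the belt circle of $k$. This adds to each circle a meridian of the other (compare [9, §6]).

### 3.2 Lemma

*Let $k$ be an outer handle and $c\in[R,R]$. The handles can be changed, keeping $H$ fixed and $N$ an enclosure, so that $r^*(k)$ becomes $r^*(k)c$ and the other outer dual relators are unchanged.*

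*Proof.* Add a cancelling $(1,2)$ pair to $N$, with $w_x=1$ for the new generator. Its 2-handle $h_0$ has $r^*(h_0)=1$. Slide $k$ over $h_0$ so that $r^*(h_0)=r^*(k)$. Now $R$ is normally generated by the $r^*(h)$ with $h\ne k$.

Consequently $[R,R]$ is generated by the commutators $[t,u]=tut^{-1}u^{-1}$, where $u\in R$ and $t$ is a conjugate of some $r^*(h)^{\pm1}$ with $h\neq k$. This set is closed under inversion, since $[t,u]^{-1}=[utu^{-1},u^{-1}]$. So $c$ is a product of such commutators, and we may insert them one at a time.

Choose the path and orientation of $h$ so that $r^*(h)=t$. Slide $h$ over $k$ with $\epsilon=-1$. Change the path to $h$ so that $r^*(h)$ becomes $utu^{-1}$ and $r(h)$ does not change. Then slide $h$ over $k$ with $\epsilon=+1$. The net effect is
$$r(h)\mapsto r(h)\,r(k)^{-1}r(k)=r(h),\qquad r^*(k)\mapsto r^*(k)\,t\,ut^{-1}u^{-1}.$$

The inner attaching circles keep their free homotopy classes in $L$, so they still define an enclosure. The element $r^*(h)$ has at most been conjugated and inverted, and a change of path and orientation restores it. ∎

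### 3.3 Lemma

*Suppose $Y$ has 2-dimensional exterior. After adding cancelling $(2,3)$ pairs whose 2-handles are outer, there are elements $\ell_k\equiv r^*(k)$ mod $[R,R]$, indexed by the outer handles, that normally generate $R$.*

*Proof.* Let $K$ be the relative 2-complex on $\partial M$ describing $U$. It has 1-skeleton $K^1\simeq H$ and relators $r^*(k)$. Let $K'$ be the 2-complex given by the hypothesis.

Both map to $T$ by simple $\Lambda$-homology equivalences, and $\pi_1K'=\pi$. For $K$ this was shown in 2.3. (In the topological case we use the simple homotopy types of [18]. The piece $E$ contributes no torsion because its group is free.) Collapsing trees, we may assume that neither complex has 0-cells outside $\partial M$, or that they have a single common 0-cell if $\partial M$ is empty.

Each 1-cell $e$ of $K'$ is homotopic in $T$, rel ends, to a path $\gamma$ in $K^1$. Expand $K$ by adding $e$ and a 2-cell along $e\gamma^{-1}$. This adds a free generator to $\Phi$ and a relator killing it, which is exactly the effect of a cancelling $(2,3)$ pair. Expand $K'$ similarly by the original 1-cells of $K$.

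The two complexes now have the same 1-skeleton $J$, with the same map to $T$, and $\pi_1J=\Phi$. The maps to $T$ give isomorphisms
$$H_2(K,J;\Lambda)\xrightarrow{\ \cong\ }H_2(T,J;\Lambda)\xleftarrow{\ \cong\ }H_2(K',J;\Lambda).$$
These commute with the boundary maps to $H_1(J;\Lambda)=R/[R,R]$, which send each 2-cell to the class of its relator.

The composite isomorphism has zero torsion in the bases of 2-cells. After adding further trivial generator–relator pairs to both complexes, its matrix is a product of elementary matrices and diagonal matrices with entries in $\pm\pi$. Each factor can be realized on the relators of $K'$ by inverting, conjugating, and multiplying one relator by conjugates of another or of its inverse. These operations preserve the normal closure, which is $R$. The resulting elements are the $\ell_k$. ∎

### 3.4 End of the proof of 2.2

Apply 3.2 to each outer handle $k$, with $c=r^*(k)^{-1}\ell_k$. For the resulting enclosure, $\pi_1U=\Phi/R=\pi$. By (2) and Whitehead's theorem, $U\subset M_0-Y$ is a homotopy equivalence. This proves (3).

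For the last sentence of 2.2, remove from $T$ a piece $E$ as in 2.6, taking $E=\emptyset$ if $T$ is smooth. Decompose the rest into handles on $\partial\nu Y$, without 0-handles, and add the cores of the 1-handles to $Y$. The new exterior is built from $E$ and a collar of $\partial M_0$ by handles of index $\le2$, so it is 2-dimensional. ∎

No enlargement is needed if $M_0$ is closed and $\pi$ is free or trivial. Duality gives $H^k(T)\cong H_{4-k}(M_0,Y)=0$ for $k\ge3$, with any coefficients. So $T$ is equivalent to a wedge of circles and 2-spheres [17, Proposition 3.3], and $\mathrm{Wh}(\pi)=0$.

## 4. The remaining case

This section explains the hypothesis in 2.2(3). Nothing above depends on it.

### 4.1 Necessity for 2-handlebodies

Suppose that $U\subset T$ is a homotopy equivalence and that $U$ is a 2-handlebody on $\partial M_0$. The equivalence is simple, by the argument ending 2.3, so $Y$ has 2-dimensional exterior. Thus 2.2(3) covers every case in which such a $U$ exists.

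The argument of [13, §2.5] obtains the complement as a 2-handlebody by citing [14]. But the remarks closing §3 of the preprint version of [14] control its fundamental group only under a 2-complex hypothesis like ours.

The hypothesis can fail, by an argument of Casson. Let $M_0$ be contractible with $\pi_1\partial M_0\ne1$, and let $Y$ be a point. A relative 2-complex for $T$ would kill $\pi_1\partial M_0$ by adding equally many generators and relators, with unimodular exponent matrix. This is impossible: $\pi_1\partial M_0$ has a nontrivial finite quotient, by [8] and geometrization, and such a system of equations is solvable over any finite group [7].

For closed $M_0$ the hypothesis is essentially an instance of Wall's D(2) problem, which is now known to have a negative answer in general [1, 12].

### 4.2 Example

The input to [13, §2.5] is a family of $\pi_1$-negligible immersed disks, and a chain equivalence in which they form part of a basis. The asserted output is a family of $\pi_1$-negligible embedded disks with homotopic boundaries. This implication is false.

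Let $M$ be the $E_8$ plumbing, bounded by the Poincaré sphere $\Sigma$. The form is unimodular, so the complement of the eight spheres has perfect fundamental group. As in 2.4, finger moves make it simply connected, now allowing moves of a sphere through itself. Let $P$ be a neighborhood of the resulting immersed spheres, and put $C=M-\operatorname{int}P$.

Choose immersed disks in $C$ bounded by loops in $\partial P$ that freely generate $\pi_1P$. They form a basis of $H_*(C,\partial P)$, which is concentrated in degree 2. By duality they have dual classes in $H_2(C)$, so further finger moves make them $\pi_1$-negligible.

Suppose there were $\pi_1$-negligible embedded disks with homotopic boundaries, even after adding to $P$ some homotopically cancelling 1- and 2-handles. Their union with $P$ would thicken to a manifold $N$ such that $M-\operatorname{int}N$ is a smooth simply connected homology cobordism from $\partial N$ to $\Sigma$. Its double along $\partial N$ would be a smooth simply connected homology cobordism from $\Sigma$ to itself. Taubes proved that none exists [16, Proposition 1.7].

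The spheres here do not come from an s-cobordism, so this is not a counterexample to the statement in [13]. It shows that a proof of the remaining case must use more about the spheres than that argument does.

### 4.3 Question

Can the hypothesis in 2.2(3) be dropped? A first test is a nontrivial smooth h-cobordism, rel boundary, between contractible 4-manifolds whose boundary is not $S^3$, with $Y$ a point. By 4.1, a simply connected $U$ would need handles of index 3 relative to $\partial M_0$. The construction given here produces none.
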